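\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{definitions}{Definitions}
\newtheorem*{conventions}{Conventions}

\DeclareMathOperator{\des}{Des}
\DeclareMathOperator{\maj}{maj}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}


\begin{document}
\title{Almost all patterns are asymptotically Wilf-equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bloom~\cite{Bloom} showed that Stankova's Wilf-equivalence of $1423$ and $2413$ can be realized by a bijection preserving descent sets. Exact equivalences of this kind are believed to be very rare. We prove that asymptotic ones are the rule. For almost all patterns of length $k$, and simultaneously for all $n=o(k^2)$, the number of permutations of length $n$ containing the pattern is asymptotic to one explicit sum that does not depend on the pattern. If two such patterns have the same descent set, then all but a vanishing fraction of the permutations containing them are matched by a descent-preserving bijection. The range $o(k^2)$ is best possible. For $n=ck^2$ with $c$ small, we find the exponential order of the probability of containing a typical pattern, and show that no pattern has a larger one.
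\end{abstract}

\section{Introduction}

A permutation $\pi=\pi_1\ldots\pi_n\in S_n$ \emph{contains} the \emph{pattern} $\tau\in S_k$ if $k$ of its entries appear in the same relative order as those of $\tau$. Otherwise it \emph{avoids} $\tau$. Let $S_n(\tau)$ be the set of avoiders of length $n$, and put
\[
C_n(\tau)=S_n\setminus S_n(\tau),\qquad g_n(\tau)=|C_n(\tau)|.
\]
Patterns $\sigma$ and $\tau$ are \emph{Wilf-equivalent} when $g_n(\sigma)=g_n(\tau)$ for every $n$. The known equivalences are generated by symmetries, two infinite families~\cite{BWX,SW}, and one sporadic pair of length four~\cite{Stankova}; see~\cite{Vatter} for a recent account.

One may also ask that an equivalence respect a statistic. The \emph{descent set} of $\pi$ is $\des\pi=\{i\mid\pi_i>\pi_{i+1}\}$, and the \emph{major index} $\maj\pi$ is the sum of its elements. Bloom~\cite{Bloom} proved that the descent set has the same distribution on $S_n(1423)$, $S_n(2413)$ and $S_n(2314)$, which settled a conjecture of Dokos et al.~\cite{Dokos}. The latter authors also conjectured that, for $k\ge5$, only $O(k)$ specific pairs of patterns have equal major index distributions.

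These results concern very special patterns. For a general $\tau\in S_k$, exact information stops almost at once. We have $g_{k+1}(\tau)=k^2+1$ for every $\tau$~\cite{Pratt}, and Ray and West~\cite{RW} proved that
\begin{equation}\label{eq:RW}
g_{k+2}(\tau)=\tfrac12\left(k^4+2k^3+k^2+4k+4\right)-j(\tau),\qquad 0\le j(\tau)\le k-1.
\end{equation}
They also began the asymptotic study of the case where $n-k$ is small compared with $k$. Poisson approximation for long patterns is studied in~\cite{CD}. At the other end, a random permutation of length $20k^2$ contains almost every pattern of length $k$~\cite{HK}, and as $n\to\infty$ the growth rate of $|S_n(\tau)|$ depends strongly on $\tau$~\cite{Fox}. In the long stretch $n=o(k^2)$ nearly all permutations avoid $\tau$, so it is the numbers $g_n(\tau)$ that carry the information. The analogous count for subsequences of words is exactly independent of the subsequence~\cite{CS}. This suggests the following question.

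\begin{question}\label{q:main}
For how large an $n$ is $g_n(\tau)$ asymptotically independent of a typical pattern $\tau\in S_k$? What is its value, and does the independence extend to descent sets?
\end{question}

In this paper we answer all three parts. The range is exactly $n=o(k^2)$, and the value is
\begin{equation}\label{eq:G}
G(n,k)=\sum_{m=k}^{n}\binom nm^2(n-m)!\;[y^m]\Bigl(\sum_{j\ge1}(-1)^{j-1}j!\,y^j\Bigr)^{k}.
\end{equation}
In this range the distribution of the descent set on $C_n(\tau)$ depends, asymptotically, only on $\des\tau$. Note that $G(k+1,k)=k^2+1$ and that $G(k+2,k)$ is the polynomial in~\eqref{eq:RW}.

The error is governed by the \emph{incidence graph} $\Gamma_\tau$, familiar from pattern matching~\cite{AR}. Its vertices are $1,\ldots,k$. It has a \emph{horizontal} edge from $i$ to $i+1$ for each $i<k$, and a \emph{vertical} edge from $i$ to $j$ whenever $\tau_j=\tau_i+1$. We ignore directions when speaking of cycles and connectivity. A \emph{step} of $\tau$, meaning an index $i$ with $\tau_{i+1}=\tau_i-1$, gives a cycle of length two. The \emph{girth} of $\tau$ is the length of a shortest cycle in $\Gamma_\tau$.

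Section~2 proves the asymptotic formula and shows that it is exact when the girth exceeds $2(n-k)$. Section~3 treats $n=ck^2$, where the equivalence breaks down but, for small $c$, survives on the exponential scale. We do not settle the exact classification conjectured in~\cite{Dokos}, although Corollary~\ref{cor:maj} gives a necessary condition valid for all patterns.

The main idea is that $G(n,k)$ counts $C_n(\tau)$ exactly, for every $\tau$, once each permutation is weighted by the Euler characteristic of a complex formed by its occurrences. This complex is an analogue of Lov\'asz's complex of graph homomorphisms~\cite{BK}, but no topology will be needed.

Throughout, $[k]=\{1,\ldots,k\}$, and \emph{almost all} means all but $o(k!)$ elements of $S_k$ as $k\to\infty$.

\section{The Formula}

Let $g_n(\tau,D)$ be the number of $\pi\in C_n(\tau)$ with $\des\pi=D$. We first state the main result and deduce the asymptotic equivalence from it.

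\begin{theorem}[Main Theorem]\label{thm:main}
There are an absolute constant $c_0>0$, functions $\Phi:S_k\to[0,\infty)$ with mean value at most $1$, and integers $G_{n,k}(E,D)$ with $\sum_DG_{n,k}(E,D)=G(n,k)$ for every $E\subset[k-1]$, such that the following holds. If $\tau\in S_k$, $\Phi(\tau)\le k/4$ and $k\le n\le c_0k^2$, then
\begin{equation}\label{eq:main}
\sum_{D\subset[n-1]}\bigl|g_n(\tau,D)-G_{n,k}(\des\tau,D)\bigr|\ \le\ \Phi(\tau)\Bigl(\frac{n}{c_0k^2}\Bigr)^{2}g_n(\tau).
\end{equation}
Moreover, for all $n\ge k$, the left side is zero whenever $\tau$ has girth greater than $2(n-k)$.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $k\le N=o(k^2)$. There is a set $T_k$ consisting of almost all patterns of length $k$ such that, uniformly for $\sigma,\tau\in T_k$ and $k\le n\le N$:
\begin{enumerate}
\item[(a)] $g_n(\tau)=(1+o(1))\,G(n,k)$;
\item[(b)] if $\des\sigma=\des\tau$, then after discarding a fraction $o(1)$ of each of $C_n(\sigma)$ and $C_n(\tau)$, there is a bijection between them that preserves the descent set, and hence the major index.
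\end{enumerate}
\end{corollary}

\begin{proof}[Proof of corollary]
Let $T_k=\{\tau\mid\Phi(\tau)\le k^2/(4N)\}$. By Markov's inequality it omits a fraction at most $4N/k^2$ of $S_k$. For large $k$ the Main Theorem applies to each $\tau\in T_k$, and the right side of~\eqref{eq:main} is at most $g_n(\tau)N/(4c_0^2k^2)=o(g_n(\tau))$. This gives (a). If $\des\sigma=\des\tau$, it also gives $\sum_D|g_n(\sigma,D)-g_n(\tau,D)|=o(g_n(\tau))$. Pairing off as many permutations as possible within each descent class proves (b).
\end{proof}

For fixed $n-k$, the girth condition holds for a positive proportion of all patterns. Indeed, for random $\tau$, the graph $\Gamma_\tau$ is isomorphic to a subgraph of the union of two independent random Hamilton cycles, and that union has girth above any fixed bound with probability bounded away from zero~\cite{Bollobas,KW}. We will not use this remark.

Here is the plan of the proof. We define an integer weight $\chi_\tau(\pi)$ whose sum over a descent class depends on $\tau$ only through $\des\tau$. Two sign-reversing involutions show that $\chi_\tau(\pi)=1$ for $\pi\in C_n(\tau)$, unless occurrences of $\tau$ disagree all the way around some cycle of $\Gamma_\tau$. We then count the possible types of such disagreement, and bound the frequency of each type by deleting points from $\pi$.

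We identify $\pi$ with its set of \emph{points} $(i,\pi_i)$. A pair of points $(p,q)$ \emph{satisfies} a horizontal edge if $p$ is strictly to the left of $q$, and a vertical edge if $p$ is strictly below $q$. An \emph{occurrence} of $\tau$ is then a tuple $O=(O_1,\ldots,O_k)$ of points such that $(O_i,O_j)$ satisfies every edge from $i$ to $j$. Counting points on either side of $O_i$ shows that
\begin{equation}\label{eq:window}
O_i=(i+a,\ \tau_i+b)\quad\text{for some }0\le a,b\le n-k.
\end{equation}

\begin{definition}
A \emph{cell} of $\pi$ is a tuple $A=(A_1,\ldots,A_k)$ of nonempty sets of points such that every element of $A_1\times\cdots\times A_k$ is an occurrence of $\tau$. Its \emph{sign} is $\prod_i(-1)^{|A_i|-1}$. Let $\chi_\tau(\pi)$ be the sum of the signs of all cells.
\end{definition}

The sets in a cell are disjoint, and $\chi_\tau(\pi)=0$ if $\pi$ avoids $\tau$. For example, let $\tau=12$. The permutation $123$ has three cells with two points and two cells with three points, so $\chi_{12}(123)=1$. The only cells of $3412$ are its two occurrences, so $\chi_{12}(3412)=2$. Correspondingly, $G(4,2)=24$ while $g_4(12)=23$.

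Recall that the \emph{inflation} $\tau[\alpha_1,\ldots,\alpha_k]$ replaces the $i$th point of $\tau$ by a small copy of the permutation $\alpha_i$. We also need Stanley's shuffle theorem~\cite{Stanley} (see also~\cite{GZ}): for two words with distinct letters and no letter in common, the multiset of descent sets of their shuffles depends only on their lengths and descent sets.

\begin{lemma}\label{lem:universal}
The sum of $\chi_\tau(\pi)$ over all $\pi\in S_n$ with $\des\pi=D$ depends only on $n$, $k$, $\des\tau$ and $D$. Denoting it by $G_{n,k}(\des\tau,D)$, we have $\sum_DG_{n,k}(\des\tau,D)=G(n,k)$.
\end{lemma}

\begin{proof}
A cell is the same thing as a choice of nonempty permutations $\alpha_1,\ldots,\alpha_k$ together with an occurrence of $\rho=\tau[\alpha_1,\ldots,\alpha_k]$. Fix the $\alpha_i$, and let $m$ be the length of $\rho$. To build $\pi$ with a marked occurrence of $\rho$, we choose $m$ values, arrange them in the order of $\rho$, arrange the other values arbitrarily, and shuffle the two words. By the shuffle theorem, the number of outcomes with descent set $D$ depends on $\rho$ only through $m$ and $\des\rho$. These are determined by $\des\tau$ and the $\alpha_i$. The total number of outcomes is $\binom nm^2(n-m)!$, and summing with signs over the $\alpha_i$ gives~\eqref{eq:G}.
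\end{proof}

We next compare the cells of $\pi$ with one fixed occurrence.

\begin{definitions}
Let $O$ be an occurrence of $\tau$ in $\pi$. The \emph{support} of a cell $A$ is $X=\{i\mid A_i\ne\{O_i\}\}$. We call $A$ a \emph{deviation} from $O$ if $X\ne\emptyset$ and
\[
|A_i|\le4\quad\text{and}\quad O_i\notin A_i\qquad\text{for all }i\in X.
\]
Its \emph{new points} are the points of $\bigcup_iA_i$ that are not in $O$. There is at least one, since an occurrence is determined by its set of points. A deviation is \emph{cyclic} if at least $|X|$ edges of $\Gamma_\tau$ have both ends in $X$.
\end{definitions}

\begin{lemma}\label{lem:cancel}
For any occurrence $O$ of $\tau$ in $\pi$, the quantity $|\chi_\tau(\pi)-1|$ is at most the number of cyclic deviations from $O$ with at least two new points.
\end{lemma}

\begin{proof}
Let $A$ be a cell with support $X$. Say that an edge joining $i$ and $j$ \emph{blocks} $i$ if it is violated when $O_i$ is placed at $i$ and some point of $A_j$ is placed at $j$. In that case $O_i\notin A_i$ and $j\in X$.

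Suppose some $i\in X$ is unblocked. For the least such $i$, add $O_i$ to $A_i$ if it is absent, and remove it if it is present. The result is a cell with the same support. It has the same blocked vertices, because two points of $O$ never violate the edge between their indices. So this is a sign-reversing involution. It leaves the cell with empty support, which contributes $1$, and the cells with $X\ne\emptyset$ in which all of $X$ is blocked.

The property of being a cell, the support, and the blocked vertices all depend only on the bounding rectangles of the sets $A_i$. If one of these rectangles has a point of $\pi$ in its interior, take the least such $i$ and the leftmost such point, and change whether that point belongs to $A_i$. This is a second sign-reversing involution. In a surviving cell each $A_i$ lies on the four sides of its rectangle, so $|A_i|\le4$. Hence each surviving cell with $X\ne\emptyset$ is a deviation.

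No edge blocks both of its ends. For if an edge from $i$ to $j$ did so, there would be $p\in A_i$ and $q\in A_j$ with $q\le O_i<O_j\le p$ in the relevant coordinate, whereas $p<q$. Thus the vertices of $X$ are blocked by distinct edges inside $X$, and the deviation is cyclic.

Finally, suppose a surviving deviation has only one new point. Deleting all unused points, we may assume $n=k+1$. By~\eqref{eq:window} every $A_i$ is a singleton, so $A$ is an occurrence other than $O$. It omits some point $O_i$, and $i\in X$. By~\eqref{eq:window} again, $O_i$ is weakly to the right of $A_{i-1}$ and weakly to the left of $A_{i+1}$. Both relations are strict, since $A$ does not use $O_i$. The vertical edges at $i$ are treated in the same way. So $i$ is unblocked, a contradiction.
\end{proof}

A deviation may reuse a point of $O$ in a different role. This also forces a cycle.

\begin{lemma}\label{lem:reuse}
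If $A$ is a deviation from $O$ and $O_j\in A_i$ with $j\ne i$, then the support of $A$ contains a cycle of length at most $|i-j|+|\tau_i-\tau_j|\le2(n-k)$.
\end{lemma}

\begin{proof}
Clearly $i$ and $j$ are in the support. If $i<l<j$, then $O_l$ is to the left of $O_j$ while $A_l$ is to its right, so $l$ is in the support. The case $j<l<i$ is symmetric. Thus the support contains the horizontal path between $i$ and $j$, and likewise the vertical one. These paths share no edge, so their union contains a cycle. The last inequality follows from~\eqref{eq:window}.
\end{proof}

We now sort deviations according to their shape.

\begin{definitions}
The \emph{type} of a deviation $A$ from $O$ is the triple obtained from $(\pi,O,A)$ by deleting all points that are neither in $O$ nor new, and standardizing. Let $\phi_d(\tau)$ be the sum of $|X|$ over all possible types of cyclic deviations with $d$ new points. Set
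\[
K=108^5,\qquad L=16eK,\qquad B=L(1+e^L),\qquad c_0=\frac1{800B},\qquad
\Phi(\tau)=\sum_{d\ge1}\frac{\phi_d(\tau)}{(2B)^d}.
\]
\end{definitions}

We have made no effort to optimize these constants. The decomposition into chains in the next proof is similar to one used for shifts by He and Kwan~\cite{HK}.

\begin{lemma}\label{lem:types}
For every $\tau$ and $X$ there are at most $K^{|X|}$ types with support $X$. The mean of $\phi_d$ over $S_k$ is at most $B^d$, and so the mean of $\Phi$ is at most $1$.
\end{lemma}

\begin{proof}
Put $m=|X|$, and let $Z$ be the union of $A_i\cup\{O_i\}$ over $i\in X$, so that $|Z|\le5m$. We encode the type by two words.

First read $Z$ from left to right. For each point record whether it is in $O$ and whether it is in some $A_i$. In the latter case, also record whether it is leftmost in $A_i$, and its rank by height within $A_i$. Then read $Z$ from bottom to top, recording whether each point is in $O$, whether it is in some $A_i$, and if so whether it is lowest there. With a padding symbol the two alphabets have sizes $18$ and $6$, so there are at most $K^m$ pairs of words.

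The indices $i\in X$ appear in increasing order in the first reading, and in increasing order of $\tau_i$ in the second. So, given $\tau$ and $X$, each word tells us which of its letters is $O_i$ and which is the $r$th lowest point of $A_i$. This recovers both orders on $Z$. For $j\notin X$, a point of $A_i\cup\{O_i\}$ is placed relative to $O_j$ as $(i,\tau_i)$ is relative to $(j,\tau_j)$. The type is therefore determined, which proves the first claim.

For the second claim let $Y=\{\tau_i\mid i\in X\}$. If $X$ and $Y$ consist of $a$ and $b$ maximal intervals of integers, then $2m-a-b$ edges lie inside $X$. So a cyclic type has $a+b\le m$. The pair $(X,Y)$ is determined by the left endpoints of these intervals and two compositions of $m$. Hence the number of possible pairs is at most
\begin{equation}\label{eq:pairs}
4^m\sum_{j\le m}\binom{2k}{j}\le4^m\Bigl(\frac{2ek}{m}\Bigr)^m\le(8e)^m\binom km.
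\end{equation}

Now fix $X$, $Y$ and the two words, and let us count the patterns $\tau$ having a type with these data and $d$ new points. For $i\in X$, write $f(i)=j$ if the lowest point of $A_i$ is $O_j$. This partial map on $X$ is defined at $t\ge m-d$ indices, and is determined by $X$ and the first word. In the same way, $Y$ and the second word determine the partial map $f'$ on $Y$ for which
\[
\tau_{f(i)}=f'(\tau_i).
\]
Since $f$ is increasing and has no fixed point, it has no cycles. It therefore divides $X$ into $m-t$ chains $i,f(i),f(f(i)),\ldots$, and $f'$ does the same for $Y$. The pattern $\tau$ must send the first elements of the chains in $X$ to the first elements of the chains in $Y$, and is then determined on $X$. This leaves at most
\[
(m-t)!\,(k-m)!\le\frac{k!}{\binom km\,t!}
\]
patterns. Combining this with~\eqref{eq:pairs}, the mean of $\phi_d$ is at most
\[
\sum_{m\ge1}\frac{m(8eK)^m}{\max(m-d,0)!}\le\sum_{m<d}L^m+\sum_{m\ge d}\frac{L^m}{(m-d)!}\le L^d(1+e^L)\le B^d.\qedhere
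\]
\end{proof}

It remains to estimate how often each type appears. The set $C_n(\tau)$ is an exponentially small part of $S_n$, so the estimate must be made relative to $g_n(\tau)$ itself.

\begin{conventions}
For Lemmas~\ref{lem:frequency} and~\ref{lem:growth}, fix $\tau\in S_k$ and write $g_n=g_n(\tau)$ and $p_n=g_n/n!$. For $\pi\in C_n(\tau)$, let $O$ be the \emph{first} occurrence, that is, the one whose sequence of positions is lexicographically least. All deviations are from $O$. Note that $O$ is still the first occurrence after any points outside it are deleted.
\end{conventions}

Call a point \emph{essential} if it belongs to every occurrence. Deleting a uniformly random point from a uniformly random element of $S_n$ gives a uniformly random element of $S_{n-1}$. Hence
\begin{equation}\label{eq:essential}
p_{n-1}=\Bigl(1-\frac{e_n}{n}\Bigr)p_n,
\end{equation}
where $e_n$ is the mean number of essential points over $C_n(\tau)$. In particular $p_n$ is nondecreasing.

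\begin{lemma}\label{lem:frequency}
Let $n\ge k$, and assume $e_m\ge k/2$ whenever $k\le m<n$. Fix a type with $d$ new points. The mean number of deviations of this type, over $\pi\in C_n(\tau)$, is at most $(400n/k^2)^d$.
\end{lemma}

\begin{proof}
Put $N=n-d$. We may assume $N\ge k$, as otherwise there are no such deviations. Let $\theta=k/(8n)$ and $\lambda=1-4\theta$. By~\eqref{eq:essential} and the assumption, $p_{N-s}\le\lambda^sp_N$ for $0\le s\le N$.

The positions of $O$ divide the other positions into $k+1$ \emph{column gaps}, and its heights divide the other heights into $k+1$ \emph{row gaps}. The type prescribes the number $d_j$ of new points in column gap $j$, and the number $d'_j$ in row gap $j$. Deleting the new points gives some $\pi'\in C_N(\tau)$ with the same first occurrence. Suppose $\pi'$ has $a_j$ points in column gap $j$ and $b_j$ in row gap $j$. To recover $\pi$ and the deviation, we need only interleave the new points with the old ones in each gap. Since $\binom{a+r}{r}\theta^r(1-\theta)^a\le1$, the number of ways is at most
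\begin{equation}\label{eq:reinsert}
\prod_j\binom{a_j+d_j}{d_j}\binom{b_j+d'_j}{d'_j}\le\theta^{-2d}(1-\theta)^{-a-b}.
\end{equation}
Here $a$ is the sum of $a_j$ over the set $J$ of those $j$ with $d_j>0$, and $b$ is defined likewise from the row gaps. Note that $|J|\le d$.

Let $\pi'$ be uniform in $C_N(\tau)$. For integers $s_j\ge0$ with sum $s$, we claim that
\begin{equation}\label{eq:tail}
\Prob(a_j\ge s_j\text{ for all }j\in J)\le\lambda^s.
\end{equation}
Indeed, delete the leftmost $s_j$ points of gap $j$ for each $j\in J$. The result lies in $C_{N-s}(\tau)$, and its first occurrence tells us the positions of the deleted points. Their heights can be chosen in $N!/(N-s)!$ ways. So the probability is at most $p_{N-s}/p_N$, as claimed.

Put $z=(1-\theta)^{-2}$, so that $z\lambda\le(1-4\theta)/(1-2\theta)\le1-2\theta$. Write
\[
z^{a_j}=1+\sum_{s\ge1}(z^s-z^{s-1})\mathbf 1_{a_j\ge s}.
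\]
Multiplying over $j\in J$ and applying~\eqref{eq:tail} gives
\[
\E z^a\le\Bigl(\frac{1-\lambda}{1-z\lambda}\Bigr)^{|J|}\le2^d.
\]
The same argument with rows gives $\E z^b\le2^d$. By the Cauchy--Schwarz inequality, the right side of~\eqref{eq:reinsert} has mean at most $(2/\theta^2)^d=(128n^2/k^2)^d$. Finally $g_N/g_n\le N!/n!\le(e/n)^d$, and $128e<400$.
\end{proof}

The assumption of Lemma~\ref{lem:frequency} can be proved from its conclusion by induction.

\begin{lemma}\label{lem:growth}
If $\Phi(\tau)\le k/4$, then $e_n\ge k/2$ whenever $k\le n\le c_0k^2$.
\end{lemma}

\begin{proof}
By induction on $n$, Lemma~\ref{lem:frequency} applies. Since $400c_0=1/(2B)$, each type with $d$ new points appears at most $(2B)^{-d}$ times on average.

Suppose $O_i$ is not essential, and take an occurrence $O'$ that omits it. Let $X$ be the connected component of $i$ in the subgraph induced on $\{j\mid O'_j\ne O_j\}$. Use $O'$ on $X$ and $O$ elsewhere. This gives an occurrence, because the two ends of any edge both agree with $O'$ or both agree with $O$. Thus $i$ lies in the support of a deviation with connected support.

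It follows that $k-e_n$ is at most the sum of $|X|(2B)^{-d}$ over all types with connected support. The cyclic ones contribute at most $\Phi(\tau)\le k/4$. For the others $X$ induces a tree, so Lemma~\ref{lem:reuse} gives $d\ge|X|$. There are at most $16^mk$ connected sets of size $m$, since each is the range of a walk of length $2m-2$ and all degrees are at most $4$. By Lemma~\ref{lem:types} and $B\ge64K$, these types contribute at most
\[
k\sum_{m\ge1}m\Bigl(\frac{16K}{2B}\Bigr)^m\le k\sum_{m\ge1}\frac m{8^m}<\frac k4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Main Theorem]
Lemmas~\ref{lem:universal} and~\ref{lem:types} give the stated properties of $G_{n,k}$ and $\Phi$. Since $\chi_\tau$ vanishes on $S_n(\tau)$, the left side of~\eqref{eq:main} is at most
\begin{equation}\label{eq:defect}
\sum_{\pi\in C_n(\tau)}|\chi_\tau(\pi)-1|.
\end{equation}
Suppose $\Phi(\tau)\le k/4$ and $n\le c_0k^2$. By Lemmas~\ref{lem:cancel}, \ref{lem:frequency} and~\ref{lem:growth}, the sum~\eqref{eq:defect} is at most
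\[
g_n(\tau)\sum_{d\ge2}\phi_d(\tau)\Bigl(\frac{400n}{k^2}\Bigr)^d
=g_n(\tau)\sum_{d\ge2}\frac{\phi_d(\tau)}{(2B)^d}\Bigl(\frac{n}{c_0k^2}\Bigr)^d
\le\Phi(\tau)\Bigl(\frac n{c_0k^2}\Bigr)^2g_n(\tau).
\]

Now suppose instead that $\tau$ has girth greater than $2(n-k)$. By Lemma~\ref{lem:reuse}, a deviation has a new point in $A_i$ for each $i\in X$. Hence $|X|\le n-k$, and $X$ contains no cycle. So no deviation is cyclic, and~\eqref{eq:defect} is zero by Lemma~\ref{lem:cancel}.
\end{proof}

For exact equidistribution, the hypothesis $\des\sigma=\des\tau$ is necessary.

\begin{corollary}\label{cor:maj}
Let $\sigma,\tau\in S_k$. If the major index is equidistributed on $S_n(\sigma)$ and $S_n(\tau)$ for $n=k$ and $n=k+1$, then $\des\sigma=\des\tau$. Conversely, if $\des\sigma=\des\tau$ and both patterns have girth greater than $2j$, then the descent set is equidistributed on $S_n(\sigma)$ and $S_n(\tau)$ for all $n\le k+j$.
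\end{corollary}

\begin{proof}
The converse is immediate from the Main Theorem. For the first claim, the case $n=k$ gives $\maj\sigma=\maj\tau$. By Lemma~\ref{lem:cancel}, $\chi_\tau=1$ on $C_{k+1}(\tau)$. The cells in this length are occurrences of $\tau$, and occurrences of $\tau$ with one point inflated by $12$ or $21$. Inserting a fixed new value into the $k+1$ slots of $\tau$ increases the major index by each of $0,\ldots,k$ exactly once~\cite{Stanley}. So, if $r_i$ is the number of descents of $\tau$ that are at least $i$,
\[
\sum_{\pi\in C_{k+1}(\tau)}q^{\maj\pi-\maj\tau}=(k+1)(1+q+\cdots+q^k)-\sum_{i=1}^k\left(q^{r_i}+q^{r_i+i}\right).
\]
We have $r_i\le r_1<r_l+l$ for all $i$ and $l$. The $k$ smallest exponents in the last sum are therefore $r_1\ge\cdots\ge r_k$, and these determine $\des\tau$.
\end{proof}

\section{The Quadratic Range}

We now take $n$ proportional to $k^2$. Write $p_n(\tau)=g_n(\tau)/n!$, and define
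\[
h(x)=\int_0^\infty\frac{xu}{1+xu}\,e^{-u}\,du,\qquad
I(c)=\sup_{x>0}\Bigl(-\log h(x)-2\sqrt{c/x}\Bigr).
\]
The function $h$ is smooth, increasing and concave, with $x-2x^2\le h(x)<x$ for $x>0$.

\begin{theorem}\label{thm:quadratic}
\leavevmode
\begin{enumerate}
\item[(a)] For every $\tau\in S_k$ and $n\ge k$ we have $p_n(\tau)\le2\exp\bigl(-k\,I(n/k^2)\bigr)$.
\item[(b)] There is an absolute constant $c_1>0$ such that, if $0<c<c_1$ is fixed and $n=\lfloor ck^2\rfloor$, then almost all $\tau\in S_k$ satisfy $p_n(\tau)=\exp\bigl(-k\,I(c)+o(k)\bigr)$.
\item[(c)] For all $c,M>0$ there is $\delta>0$ such that, for large $k$, at least $\delta\,k!^2$ pairs $(\sigma,\tau)$ of patterns of length $k$ satisfy $g_n(\sigma)>Mg_n(\tau)$ for some $n\le ck^2$.
\end{enumerate}
\end{theorem}

Part (c) shows that the range in Corollary~\ref{cor:main} cannot be enlarged. Parts (a) and (b) show that, for small $c$ and on the exponential scale, typical patterns are the hardest to avoid. This contrasts with Fox's theorem~\cite{Fox}, by which they are far easier to avoid than monotone patterns when $n\to\infty$.

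The proof averages over $n$ in a way that turns~\eqref{eq:G} into a $k$th power.

\begin{definition}
Let $U$ and $V$ be independent exponential random variables of mean $1$, and place a Poisson process of intensity $x$ in $[0,U]\times[0,V]$. Let $q_x(n)$ be the probability that it has $n$ points. The probability that these points contain $\tau$ is
\[
\mu_\tau(x)=\sum_nq_x(n)\,p_n(\tau).
\]
\end{definition}

For the pattern of length one, $\mu_1(x)=\E(1-e^{-xUV})=h(x)$.

\begin{lemma}\label{lem:cut}
If $\tau=\rho[\alpha_1,\ldots,\alpha_m]$, then $\mu_\tau(x)\le\prod_i\mu_{\alpha_i}(x)$. In particular $\mu_\tau(x)\le h(x)^k$ for all $\tau\in S_k$. Moreover, $\mu_{21}(x)<h(x)^2$.
\end{lemma}

\begin{proof}
We use a more general experiment. Divide the positions of $\tau$ into intervals, called column classes, and its values into intervals, called row classes. Give each class an independent exponential length of mean $1$. Each pair of a column class and a row class determines a rectangle, in which we place an independent Poisson process of intensity $x$. The experiment \emph{succeeds} if we can choose, for each entry of $\tau$, a point in its rectangle so that all edges within classes are satisfied.

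With one class of each kind, the success probability is $\mu_\tau(x)$. When the classes are those of the blocks $\alpha_i$, it is $\prod_i\mu_{\alpha_i}(x)$. So it suffices to show that cutting one class in two does not decrease the success probability. By symmetry we may cut a column class.

Condition on all other lengths, and on the points in all other column classes. Read the points of our class from left to right, recording the row class and height of each. This gives a word $w$ with independent, identically distributed letters. Its length equals $j$ with probability $(1-r)r^j$, for some $0<r<1$. After the cut we instead have two independent words with this same distribution.

Call a pair of words $(u,v)$ \emph{good} if it gives success after the cut, and let $P$ be the probability of a good pair. Inserting letters preserves goodness. Before the cut, we succeed exactly when $w=uv$ for some good pair. Let $R(w)$ be the number of such factorizations, minus the number of factorizations $w=u\ell v$ in which $\ell$ is a single letter and $(u,v)$ is good. A letter of the latter kind has a good factorization on each side of it. Hence $R(w)\ge1$ if we succeed, and $R(w)=0$ otherwise. Summing over the lengths of $u$ and $v$ gives
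\[
\E R(w)=\frac{P}{1-r}-\frac{rP}{1-r}=P,
\]
which proves the inequality. For $\tau=21$ the first cut is strict, since $R(w)=2$ when the points form $2143$.
\end{proof}

The Main Theorem supplies a matching lower bound.

\begin{lemma}\label{lem:lower}
Fix $0<c\le c_0$ and $0<x\le c/200$. Uniformly over $\tau\in S_k$ with $\Phi(\tau)\le k/4$,
\[
\sum_{n\le ck^2}q_x(n)\,p_n(\tau)\ge\frac{1-o(1)}{1+\Phi(\tau)}\,h(x)^k.
\]
\end{lemma}

\begin{proof}
Let $\gamma_m$ be the coefficient of $y^m$ appearing in~\eqref{eq:G}, so that $|\gamma_m|\le2^mm!$, and put $a_n=G(n,k)/n!$. Then
\begin{equation}\label{eq:F}
F(t):=\sum_{n\ge k}e^{-t}\frac{t^n}{n!}\,a_n=\sum_{m\ge k}\frac{\gamma_mt^m}{m!^2}.
\end{equation}
Let
\[
f(u,v)=x(1-xuv)e^{-xuv}=\sum_{j\ge1}(-1)^{j-1}j!\,x^j\frac{(uv)^{j-1}}{(j-1)!^2}.
\]
Termwise integration shows that $F(xuv)$ is the integral of $\prod_{i=1}^kf(u_i,v_i)$ over nonnegative $u_i,v_i$ with $\sum u_i\le u$ and $\sum v_i\le v$. Since $|f|\le x$, it follows that
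\[
|F(t)|\le\frac{t^k}{k!^2}\qquad\text{and}\qquad
\E F(xUV)=\Bigl(\iint f(u,v)e^{-u-v}\,du\,dv\Bigr)^k=h(x)^k.
\]

We discard two parts of this expectation. First, if $xUV>ck^2/e^2$, then $U>4k$ or $V>4k$. Using $h(x)\ge x/2$, the contribution of this event is at most
\[
2x^k\int_{4k}^\infty\frac{u^ke^{-u}}{k!}\,du\le2x^k\,2^{k+1}e^{-2k}=o\bigl(h(x)^k\bigr)
\]
in absolute value. Second, let $t\le ck^2/e^2$ and consider the terms with $n>ck^2$ in the first sum of~\eqref{eq:F}. For these $t^n/n!\le e^{-n}$. Also $|a_n|\le n^{4k}$, by Lemmas~\ref{lem:universal} and~\ref{lem:cancel}. Their total is thus $e^{-\Omega(k^2)}$.

In the remaining terms, the Main Theorem gives $|a_n|\le(1+\Phi(\tau))p_n(\tau)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
(a) Put $u=\sqrt{n/x}$. With probability $e^{-2u}$ the rectangle contains $[0,u]^2$. The number of points in this square is Poisson with mean $n$, so it is at least $n$ with probability at least $1/2$. Hence $\frac12e^{-2u}p_n(\tau)\le\mu_\tau(x)\le h(x)^k$. Now optimize over $x$.

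\medskip
(b) By (a), only the lower bound is needed. Take any sequence of patterns with $\Phi(\tau)\le k/4$, a condition which almost all patterns satisfy. The function $P(t)=\sum_ne^{-t}t^np_n(\tau)/n!$ is nondecreasing. Put $\Lambda(s)=\log h(s^{-2})$ and $s_0=\sqrt{200/c_0}$. By Lemmas~\ref{lem:cut} and~\ref{lem:lower}, for each fixed $s\ge s_0$,
\begin{equation}\label{eq:laplace}
\iint e^{-s(u+v)}P(uv)\,du\,dv=s^{-2}\mu_\tau(s^{-2})=e^{k\Lambda(s)+o(k)}.
\end{equation}
The function $\ell(s)=-\Lambda'(s)/2$ is continuous, and concavity of $h$ gives $0<\ell(s)\le1/s$. Set $c_1=\ell(s_0)^2$. Given $c<c_1$ and $0<\varepsilon<\sqrt c/4$, choose $s>s_0$ with $\ell=\ell(s)=\sqrt c-2\varepsilon$. Then $s\le2/\sqrt c$.

For small $\eta>0$, apply~\eqref{eq:laplace} at $s-\eta$. This bounds the part of the integral at $s$ with $u+v>2(\ell+\varepsilon)k$ by
\[
\exp\bigl(k\Lambda(s-\eta)-2\eta(\ell+\varepsilon)k+o(k)\bigr).
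\]
Since $\Lambda(s-\eta)=\Lambda(s)+2\ell\eta+o(\eta)$, this part is negligible. Using $s+\eta$, so is the part with $u+v<2(\ell-\varepsilon)k$. The remaining region has area $O(k^2)$, and on it $uv\le(\ell+\varepsilon)^2k^2$. Therefore
\[
\log P\bigl((\sqrt c-\varepsilon)^2k^2\bigr)\ge k\Lambda(s)+2s(\sqrt c-3\varepsilon)k-o(k)\ge-k\bigl(I(c)+6s\varepsilon\bigr)-o(k).
\]
A Poisson variable of mean $(\sqrt c-\varepsilon)^2k^2$ exceeds $n$ with probability $e^{-\Omega(k^2)}$. So the same lower bound holds for $\log p_n(\tau)$. Let $\varepsilon\to0$.

\medskip
(c) We may assume $c\le c_0$. Let $x=c/200$. At least half of all $\sigma\in S_k$ have $\Phi(\sigma)\le2$. For these, and for large $k$, Lemma~\ref{lem:lower} gives
\[
\sum_{n\le ck^2}q_x(n)\,p_n(\sigma)\ge h(x)^k/4.
\]
By Lemma~\ref{lem:cut} we can choose $r$ with $(\mu_{21}(x)/h(x)^2)^r<1/(4M)$. A pattern $\tau$ with at least $2r$ steps is an inflation with $r$ blocks equal to $21$ and all other blocks equal to $1$. The same lemma then gives $\mu_\tau(x)<h(x)^k/(4M)$. It follows that $p_n(\sigma)>Mp_n(\tau)$ for some $n\le ck^2$.

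Lastly, the $j$th binomial moment of the number of steps in a random pattern is $\binom{k-1}{j}(k-j)!/k!$, which tends to $1/j!$. The number of steps is thus asymptotically Poisson with mean $1$, and a positive proportion of patterns have at least $2r$ steps.
\end{proof}

Our constant $c_1$ is very small. Numerically, $I(c)$ remains positive until $c\approx0.2076$. We do not know whether part (b) holds up to that point.

\begin{thebibliography}{99}

\bibitem{AR}
{\sc S.~Ahal and Y.~Rabinovich}, {\em On complexity of the subpattern problem}, SIAM J. Discrete Math., 22 (2008), pp.~629--649.

\bibitem{BK}
{\sc E.~Babson and D.~N. Kozlov}, {\em Complexes of graph homomorphisms}, Israel J. Math., 152 (2006), pp.~285--312.

\bibitem{BWX}
{\sc J.~Backelin, J.~West, and G.~Xin}, {\em Wilf-equivalence for singleton classes}, Adv. in Appl. Math., 38 (2007), pp.~133--148.

\bibitem{Bloom}
{\sc J.~Bloom}, {\em A refinement of Wilf-equivalence for patterns of length 4}, J. Combin. Theory Ser. A, 124 (2014), pp.~166--177.

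\bibitem{Bollobas}
{\sc B.~Bollob\'as}, {\em A probabilistic proof of an asymptotic formula for the number of labelled regular graphs}, European J. Combin., 1 (1980), pp.~311--316.

\bibitem{CS}
{\sc V.~Chv\'atal and D.~Sankoff}, {\em Longest common subsequences of two random sequences}, J. Appl. Probab., 12 (1975), pp.~306--315.

\bibitem{CD}
{\sc H.~Crane and S.~DeSalvo}, {\em Pattern avoidance for random permutations}, arXiv:1509.07941.

\bibitem{Dokos}
{\sc T.~Dokos, T.~Dwyer, B.~Johnson, B.~Sagan, and K.~Selsor}, {\em Permutation patterns and statistics}, Discrete Math., 312 (2012), pp.~2760--2775.

\bibitem{Fox}
{\sc J.~Fox}, {\em Stanley--Wilf limits are typically exponential}, arXiv:1310.8378.

\bibitem{GZ}
{\sc I.~M. Gessel and Y.~Zhuang}, {\em Shuffle-compatible permutation statistics}, Adv. Math., 332 (2018), pp.~85--141.

\bibitem{HK}
{\sc X.~He and M.~Kwan}, {\em Universality of random permutations}, Bull. Lond. Math. Soc., 52 (2020), pp.~515--529.

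\bibitem{KW}
{\sc J.~H. Kim and N.~C. Wormald}, {\em Random matchings which induce Hamilton cycles, and Hamilton decompositions of random regular graphs}, J. Combin. Theory Ser. B, 81 (2001), pp.~20--44.

\bibitem{Pratt}
{\sc V.~R. Pratt}, {\em Computing permutations with double-ended queues, parallel stacks and parallel queues}, in Proc. Fifth ACM Symposium on Theory of Computing, 1973, pp.~268--277.

\bibitem{RW}
{\sc N.~Ray and J.~West}, {\em Posets of matrices and permutations with forbidden subsequences}, Ann. Comb., 7 (2003), pp.~55--88.

\bibitem{Stankova}
{\sc Z.~E. Stankova}, {\em Forbidden subsequences}, Discrete Math., 132 (1994), pp.~291--316.

\bibitem{SW}
{\sc Z.~Stankova and J.~West}, {\em A new class of Wilf-equivalent permutations}, J. Algebraic Combin., 15 (2002), pp.~271--290.

\bibitem{Stanley}
{\sc R.~P. Stanley}, {\em Ordered structures and partitions}, Mem. Amer. Math. Soc., 119 (1972).

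\bibitem{Vatter}
{\sc V.~Vatter}, {\em An assortment of problems in permutation patterns: unimodality, equivalence, derangements, and sorting}, Discrete Math. Theor. Comput. Sci., 28:1 (2026), arXiv:2602.16355.

\end{thebibliography}

\end{document}
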